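# A short proof of the local Langlands correspondence for even orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zou deduced the local Langlands correspondence for all $p$-adic even orthogonal groups, including the local intertwining relation, from Arthur's results for quasi-split groups. We give a shorter proof of their theorem under the same hypotheses. We define the correspondence by Plancherel measures and intertwining operators, and we remove the one singular case by a spinor-norm twist. The comparison of orthogonal and symplectic intertwining operators is proved in full, by Fourier inversion in the Schrödinger model.

## 1. Introduction

Let $F$ be a non-archimedean local field of characteristic $0$.

**Known results.** Arthur [Ar] established the local Langlands correspondence for symplectic groups and quasi-split orthogonal groups over $F$. For the results on which his book depends, see [AGIKMS] and the recent preprint [HD]. Atobe and Gan [AG] formulated the correspondence for $\mathrm O(2n)$ and its pure inner forms. Mœglin [M] and Mœglin–Renard [MR] extended parts of Arthur's work to non-quasi-split groups.

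The full statement, Theorem 1 below, is due to Chen and Zou [CZ, Theorems 4.4 and 9.1]. Later work such as [P] builds on their results, and I know of no simpler proof than theirs. They define the correspondence case by case through theta lifts, and then prove the local intertwining relation in three successive cases. For its analytic core [CZ, Propositions 7.4 and 7.5] they refer to analogous mixed-model computations in [GI2, §8] and [At1, §7].

**What is new.** The theorem is not new, and the proof still uses the theta correspondence. It is simplified in four ways.

1. The character attached to $\pi$ is *defined* by the scalars through which intertwining operators act on irreducible representations $\tau\rtimes\pi$. Its behaviour under twists and under change of Whittaker datum is then immediate.
2. The integral that compares orthogonal and symplectic induced representations is singular only when $\tau$ is the trivial character of $\mathrm{GL}_1$. A spinor-norm twist removes this case. In all other cases the integral is *surjective*. This gives reducibility, multiplicity one and the intertwining relation together, and discreteness follows from them.
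3. The analytic core reduces to Fourier inversion in the ordinary Schrödinger model (Lemma 6). Convergence is needed only for $\operatorname{Re}s\gg0$.
4. All packets are counted by one monotone sequence (Lemma 4).

As a result, the deduction no longer uses the following ingredients of [CZ]:

- Kudla's filtration and mixed models;
- the irreducibility of big theta lifts, and the theory of theta lifts of discrete series;
- the pole criterion for theta lifts;
- the Whittaker coinvariants of the Weil representation;
- the behaviour of the symplectic correspondence under contragredients, similitudes and change of Whittaker datum.

No result proved in [CZ] is used, and neither is Prasad's conjecture. The quoted results are listed in §2.4.

**Borrowed ideas.** The integral in §4 is that of Gan and Ichino [GI2], written in another model. Reading a character off an irreducible induced representation is an idea of Atobe [At1], which [CZ] also uses for comparisons. That Plancherel measures determine parameters is due to Gan and Savin [GS]. Lemma 4 streamlines counting arguments in [GI1, Appendix C] and [CZ, §5.3].

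## 2. The theorem and the results used

### 2.1. Spaces and parameters

Fix a non-trivial additive character $\psi$ and $c,d\in F^\times$. Put $\chi=(\cdot,d)_F$. A quadratic space is *associated to* $(d,c')$ if it is the sum of hyperbolic planes and $F[X]/(X^2-d)$ with the form $c'\operatorname{tr}(x\bar y)$.

Let $V_{2n}^+$ be the space of dimension $2n$ associated to $(d,c)$, and $V_{2n}^-$ the other space with the same dimension and discriminant. The zero space has sign $+$ when $d$ is a square. Spaces that do not exist are ignored. Let $W_{2n}$ be the symplectic space of dimension $2n$.

The Whittaker datum $\mathfrak W_{c'}$ consists of the space associated to $(d,c')$ and a generic character of a maximal unipotent subgroup $U$ of its orthogonal group. This character has two extensions to $U\rtimes\mathbb Z/2$, which define $\mathfrak W_{c'}^\pm$-genericity [AG, §2.2].

A *parameter* is an isomorphism class of orthogonal representations $\phi$ of $W_F\times\mathrm{SL}_2(\mathbb C)$ with $\det\phi=\chi$. We allow odd dimensions. It is *tempered* if $\phi(W_F)$ is bounded, and *discrete* if it is a sum of distinct irreducible orthogonal representations. We write $\phi+j$ for the sum of $\phi$ and $j$ copies of the trivial representation $1$.

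We use the same letter $\tau$ for an irreducible representation of $\mathrm{GL}_k(F)$ and its Langlands parameter, and $\omega_\tau$ for its central character. Discrete series are unitary, so they correspond to irreducible tempered $\tau$. Let $m(\tau,\phi)$ be the multiplicity of $\tau$ in $\phi$.

The component group $S_\phi$ is the $\mathbb F_2$-vector space with a basis element $a_\tau$ for each irreducible orthogonal $\tau\subset\phi$. Define an element $z_\phi$ and characters $\kappa$ and $\vartheta_x$ ($x\in F^\times$) by
$$z_\phi=\sum m(\tau,\phi)a_\tau,\qquad \kappa(a_\tau)=(-1)^{\dim\tau},\qquad \vartheta_x(a_\tau)=\det(\tau\chi)(x).$$

### 2.2. Intertwining operators

The normalizations are those of [At1, §6] and [CZ, §7.1]. Let $n=n_0+k$ with $k\ge1$, and write
$$V=V_{2n}^\delta=X\oplus V_0\oplus X^*,\qquad W=W_{2n}=Y\oplus W_0\oplus Y^*.$$
Here $X,X^*$ are isotropic with dual bases $v_i,v_i^*$, and $Y,Y^*$ are isotropic with dual bases $w_i,w_i^*$, for $1\le i\le k$. Put $H=\mathrm O(V)$, $G=\mathrm{Sp}(W)$, $H_0=\mathrm O(V_0)$ and $G_0=\mathrm{Sp}(W_0)$.

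Let $P$ and $Q$ be the stabilizers of $X$ and $Y$, with unipotent radicals $U_P,U_Q$. For $a\in\mathrm{GL}_k(F)$, let $m_P(a)$ and $m_Q(a)$ be the Levi elements acting by $a$ on $X$ and $Y$. Write $|a|=|\det a|$ and $\chi(a)=\chi(\det a)$. The modulus characters are $|a|^{2\rho_P}$ and $|a|^{2\rho_Q}$, where
$$\rho_P=n_0+\tfrac{k-1}2,\qquad \rho_Q=n_0+\tfrac{k+1}2 .$$
Define Weyl elements, trivial on $V_0$ and $W_0$, by
$$w_P:\ v_i\mapsto-v_i^*,\ v_i^*\mapsto-v_i,\qquad w_Q:\ w_i\mapsto w_i^*,\ w_i^*\mapsto-w_i .$$

Write $\tau_s=\tau|\cdot|^s$, and $\tau_s\rtimes\pi_0$ for normalized induction. On either group, let $M(w,s)$ be the meromorphic continuation of
$$M(w,s)\Psi(h)=\int\Psi(w^{-1}uh)\,du,$$
where $du$ is the standard measure on the unipotent radical attached to $\psi$. The Plancherel measure is defined by
$$M(w^{-1},-s)M(w,s)=\mu(\tau_s\otimes\pi_0)^{-1},\qquad w=w_P\text{ or }w_Q.$$
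Put
$$\mu(s,\tau,\phi)=\gamma(s,\tau\otimes\phi^\vee,\psi)\,\gamma(-s,\tau^\vee\otimes\phi,\bar\psi)\,\gamma(2s,\wedge^2\tau,\psi)\,\gamma(-2s,\wedge^2\tau^\vee,\bar\psi),$$
$$r(s,\rho)=\frac{L(s,\rho)}{\varepsilon(s,\rho,\psi)L(1+s,\rho)},\qquad r(s,\tau,\phi)=r(s,\tau\otimes\phi)\,r(2s,\wedge^2\tau).$$

Now let $\tau$ be an orthogonal discrete series. Let $J$ be the antidiagonal matrix with $J_{i,k+1-i}=(-1)^i$. Let $A_\tau$ be the isomorphism from $a\mapsto\tau(J^{-1}\,{}^ta^{-1}J)$ to $\tau$ that fixes a $\psi$-Whittaker functional. It is a unitary involution. Put
$$\tilde w_{c'}=w_P\,m_P((-1)^{n_0}c'J)\,(-1_{V_0})^k,\qquad \tilde w'=w_Q\,m_Q((-1)^{n_0}J)\,(-1_{W_0})^k .$$
Let $\lambda=\lambda(F(\sqrt d)/F,\psi)$ be the Langlands constant, so that $\lambda^2=\chi(-1)$. For tempered $\pi_0$ and $\sigma_0$ with Langlands parameters $\mathcal L(\pi_0)$ and $\mathcal L(\sigma_0)$, the normalized operators on $\tau\rtimes\pi_0$ and $\tau\rtimes\sigma_0$ are
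$$R_{c'}(\tau,\pi_0)=\Big(\frac{\delta\,\chi(c'/c)\,|c'|^{\rho_P}}{\lambda}\Big)^{k}\,\frac{A_\tau M(\tilde w_{c'},s)}{r(s,\tau,\mathcal L(\pi_0))}\bigg|_{s=0},\qquad R'(\tau,\sigma_0)=\frac{A_\tau M(\tilde w',s)}{r(s,\tau,\mathcal L(\sigma_0))}\bigg|_{s=0}.$$

### 2.3. Statement

The numbering is that of [CZ, Theorem 4.4].

**Theorem 1.** *Assume Arthur's results* (A) *and* (B) *below. There are unique maps $\mathcal L$ and $\mathcal J_{c'}$ ($c'\in F^\times$), defined for all $n$, with the following properties.*

1. *$\mathcal L$ is a finite-to-one surjection from $\bigsqcup_\delta\operatorname{Irr}\mathrm O(V^\delta_{2n})$ onto the parameters of dimension $2n$. Write $\Pi_\phi=\mathcal L^{-1}(\phi)$.*
2. *$\mathcal J_{c'}:\Pi_\phi\to\widehat{S_\phi}$ is a bijection.*
3. *For tempered $\phi$, the packet has a unique $\mathfrak W^+_{c'}$-generic member and a unique $\mathfrak W^-_{c'}$-generic member. Their images under $\mathcal J_{c'}$ are $1$ and $\kappa$.*
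4. *$\mathcal J_{c_2}(\pi)=\mathcal J_{c_1}(\pi)\,\vartheta_{c_2/c_1}$.*
5. *$\pi$ is tempered, or a discrete series, if and only if $\mathcal L(\pi)$ is tempered, or discrete, respectively.*
6. *$\pi\in\Pi_\phi$ is a representation of $\mathrm O(V_{2n}^+)$ if and only if $\mathcal J_{c'}(\pi)(z_\phi)=\chi(c'/c)$.*
7. *For $\pi\in\Pi_\phi$, we have $\pi\otimes\det\not\cong\pi$ if and only if $\phi$ has an irreducible orthogonal summand of odd dimension.*
8. *$\mathcal L(\pi\otimes\det)=\mathcal L(\pi)$ and $\mathcal J_{c'}(\pi\otimes\det)=\mathcal J_{c'}(\pi)\,\kappa$.*
9. *Let $\pi_0\in\Pi_{\phi_0}$ be tempered, $\tau$ a discrete series, and $\phi=\tau+\phi_0+\tau^\vee$. Then $\tau\rtimes\pi_0$ is the multiplicity-free sum of those $\pi\in\Pi_\phi$ with $\mathcal J_{c'}(\pi)|_{S_{\phi_0}}=\mathcal J_{c'}(\pi_0)$. If $\tau$ is orthogonal, $R_{c'}(\tau,\pi_0)$ acts on $\pi$ by $\mathcal J_{c'}(\pi)(a_\tau)$.*
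10. *Let $\phi=\rho+\phi_0+\rho^\vee$, where $\phi_0$ is tempered and $\rho=\sum\tau_i|\cdot|^{s_i}$, with discrete series $\tau_i$ and $s_1\ge\dots\ge s_r>0$. Then $\Pi_\phi$ consists of the Langlands quotients $\pi$ of $\tau_1|\cdot|^{s_1}\times\dots\times\tau_r|\cdot|^{s_r}\rtimes\pi_0$ with $\pi_0\in\Pi_{\phi_0}$. Moreover $\mathcal J_{c'}(\pi)=\mathcal J_{c'}(\pi_0)$ on $S_\phi=S_{\phi_0}$.*
11. *The doubling $\gamma$-factors of* [LR] *satisfy $\gamma(s,\pi,\alpha,\psi)=\gamma(s,\mathcal L(\pi)\otimes\alpha,\psi)$ for all characters $\alpha$ of $F^\times$.*
12. *$\mu(\tau_s\otimes\pi)=\mu(s,\tau,\mathcal L(\pi))$ for all $k$ and all $\tau\in\operatorname{Irr}\mathrm{GL}_k(F)$.*

*These maps are independent of $\psi$, and they agree with Arthur's on quasi-split groups.*

### 2.4. Results used

Statements (A) and (B) are parts of the two theorems of Arthur assumed in [CZ, Theorems 4.2 and 4.5]. See [Ar], [At2] and [AG].

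**(A) Symplectic groups.** The irreducible tempered representations of $\mathrm{Sp}(W_{2n})$ are partitioned into packets $\Pi_\phi=\{\sigma:\mathcal L(\sigma)=\phi\chi\}$, where $\phi$ runs over tempered parameters of dimension $2n+1$. (The twist by $\chi$ simplifies notation.) There is a bijection $\sigma\mapsto\eta_\sigma$ from $\Pi_\phi$ to the characters of $S_\phi$ trivial on $z_\phi$. In particular $2|\Pi_\phi|=|S_\phi|$. For $\sigma\in\Pi_\phi$,
$$\mu((\tau\chi)_s\otimes\sigma)=\mu(s,\tau,\phi),\qquad\gamma(s,\sigma,\alpha\chi,\psi)=\gamma(s,\phi\otimes\alpha,\psi).$$
For $\sigma_0\in\Pi_{\phi_0}$ and a discrete series $\tau$, the representation $\tau\chi\rtimes\sigma_0$ is the multiplicity-free sum of those $\sigma\in\Pi_{\tau+\phi_0+\tau^\vee}$ for which $\eta_\sigma$ extends $\eta_{\sigma_0}$. If $\tau$ is orthogonal, $R'(\tau\chi,\sigma_0)$ acts on $\sigma$ by $\eta_\sigma(a_\tau)$.

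**(B) Quasi-split orthogonal groups.** For the spaces associated to $(d,c')$ there are maps $\mathcal L^A$ and $\mathcal J^A_{c'}$ satisfying (3), (5), (9), (10) and (12). The map $\mathcal J^A_{c'}$ is a bijection from the fibre of $\mathcal L^A$ over $\phi$ to the characters of $S_\phi$ trivial on $z_\phi$.

We use (B) only at the end, for (3), (6) and the comparison with Arthur.

Call irreducible representations $\pi$ of $\mathrm O(V_{2n}^\delta)$ and $\sigma$ of $\mathrm{Sp}(W_{2m})$ *partners* if $\pi\otimes\sigma$ is a quotient of the Weil representation $\omega_\psi$. The following facts are independent of the Langlands correspondence for orthogonal groups. All are also quoted in [CZ].

**(T1) Howe duality** [W1, GT]. A representation has at most one partner on a given space, and $\dim\operatorname{Hom}(\omega_\psi,\pi\otimes\sigma)\le1$.

**(T2) Persistence and conservation** [K1, SZ]. A representation with a partner on some space has a partner on the sum of that space and a hyperbolic plane. For each $\delta$, an irreducible $\sigma$ of $\mathrm{Sp}(W_{2n})$ has a partner on exactly one of $V_{2n}^\delta$ and $V_{2n+2}^{-\delta}$. An irreducible $\pi$ of $\mathrm O(V_{2n}^\delta)$ has a partner on $W_{2n}$ if and only if $\pi\otimes\det$ has none on $W_{2n-2}$.

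**(T3) Temperedness and local factors** [GI1, Proposition C.4, Theorems 12.1 and 11.5]. Let $\pi,\sigma$ be partners with $m\in\{n,n-1\}$. If one is tempered, so is the other. Also
$$\mu((\tau\chi)_s\otimes\sigma)=\mu(\tau_s\otimes\pi)\big(\gamma(s,\tau,\psi)\gamma(-s,\tau^\vee,\bar\psi)\big)^{\pm1},$$
with exponent $+1$ for $m=n$ and $-1$ for $m=n-1$. For $m=n$,
$$\gamma(s,\sigma,\alpha\chi,\psi)=\gamma(s,\pi,\alpha,\psi)\gamma(s,\alpha,\psi).$$

We also use standard theory: the Langlands classification [BJ], basic properties of tempered representations and intertwining integrals [W2], Godement–Jacquet integrals [GJ], multiplicativity of $\gamma$ and $\mu$ ([LR], [GI1, Appendix B]), and self-duality of irreducible representations of $\mathrm O(V)$ [MVW, Chapter 4].

Until Step 5 of §5, parameters and irreducible representations of orthogonal and symplectic groups are tempered.

## 3. Parameters and packets

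### 3.1. Two elementary observations

*A test section.* Let $\tau$ be a discrete series and $0\ne v\in\tau\otimes\pi_0$. Choose a compact open set $C\subset U_P$. Let $\Psi_s\in\tau_s\rtimes\pi_0$ be supported on $Pw_P^{-1}C$ and equal to $v/\operatorname{vol}(C)$ on $w_P^{-1}C$. Then
$$\Psi_s(1)=0,\qquad (M(w_P,s)\Psi_s)(1)=v. \tag{3.1}$$
For imaginary $s$, the adjoint formula for intertwining operators gives
$$M(w_P,s)^*M(w_P,s)=\mu(\tau_s\otimes\pi_0)^{-1}. \tag{3.2}$$
By (3.1), $M(w_P,s)$ does not vanish at $s=0$. Hence $\mu(\tau_s\otimes\pi_0)$ has no pole there.

*Twisting.* Let $\operatorname{sn}$ be the spinor norm, which sends the reflection in $v$ to $\langle v,v\rangle\in F^\times/F^{\times2}$. For a character $\xi$ of $F^\times/F^{\times2}$ and $j\in\{0,1\}$, put
$$\beta=(\xi\circ\operatorname{sn})\cdot{\det}^j.$$
This is a character of every orthogonal group, and $\beta(m_P(a))=\xi(\det a)$. Multiplying functions by $\beta$ therefore gives an isomorphism
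$$(\tau_s\rtimes\pi_0)\otimes\beta\ \cong\ (\tau\xi)_s\rtimes\pi_0\beta. \tag{3.3}$$
It carries $\beta(w)M(w,s)$ to $M(w,s)$. In particular $\mu((\tau\xi)_s\otimes\pi_0\beta)=\mu(\tau_s\otimes\pi_0)$.

### 3.2. The map $\mathcal L$

**Lemma 2.** *Each tempered $\pi\in\operatorname{Irr}\mathrm O(V_{2n}^\delta)$ has a unique tempered parameter $\phi=\mathcal L(\pi)$ satisfying* (12). *It has dimension $2n$ and satisfies* (11), *and $\mathcal L(\pi\beta)=\phi\xi$. A partner of $\pi$ on $W_{2n}$ lies in $\Pi_{\phi+1}$. If $\pi$ has a partner on $W_{2n-2}$, then $1\subset\phi$ and the partner lies in $\Pi_{\phi-1}$.*

*Proof.* For tempered $\rho$, the factor $\gamma(s,\rho,\psi)$ vanishes at $0$ to order $m(1,\rho)$. So for a discrete series $\tau$,
$$\operatorname{ord}_{s=0}\mu(s,\tau,\phi)=2m(\tau,\phi)+2m(1,\wedge^2\tau). \tag{3.4}$$
This proves uniqueness.

Twisting $\pi$ by $\det$ does not change $\mu$. It does not change $\gamma$ either: multiplication by $\det$ matches the two families of doubling integrals, and both $-1_V$ and the doubling Weyl element have determinant $(-1)^{2n}=1$. By (T2), we may therefore assume for existence that $\pi$ has a partner $\sigma\in\Pi_{\phi'}$ on $W_{2n}$.

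By (A) and (T3), $\mu(|\cdot|^s\otimes\pi)$ has order $2m(1,\phi')-2$ at $0$. It has no pole, so $\phi'=\phi+1$ for some parameter $\phi$. Now (A) and (T3) give (11) and (12). The remaining assertions follow from (3.3), (T3) and (3.4). ∎

For even-dimensional $\phi$, put $\Pi_\phi=\mathcal L^{-1}(\phi)$.

**Lemma 3.** *The operator $R_{c'}(\tau,\pi_0)$ is well defined and unitary. Moreover*
$$R_{c'}(\tau,\pi_0)=\det(\tau\chi)(c'/c)\,R_c(\tau,\pi_0),\qquad R_c(\tau\xi,\pi_0\beta)=\beta_k\,R_c(\tau,\pi_0), \tag{3.5}$$
*where the second identity uses* (3.3). *The sign $\beta_k$ depends on $\beta$ and $k$ but not on $V_0$. For $\beta=\det$ it is $(-1)^k$.*

*Proof.* For imaginary $s$ we have $\mu(s,\tau,\phi_0)=|r(s,\tau,\phi_0)|^{-2}$. By (3.2) and Lemma 2, $M(w_P,s)/r(s,\tau,\phi_0)$ is unitary on the imaginary axis, hence holomorphic at $0$. The first identity follows from $\tilde w_{c'}=\tilde w_c\,m_P(c'/c)$.

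Twisting changes neither $A_\tau$ nor $r(s,\tau,\phi_0)$. So the second identity holds with $\beta_k=\beta(\tilde w_c)$. We have $\det\tilde w_c=(-1)^k$. Since $\operatorname{sn}(-1_{V_0})=(-1)^{n_0}d$, we also have $\operatorname{sn}(\tilde w_c)=\operatorname{sn}(w_P)\det(cJ)\,d^k$. Neither depends on $V_0$. ∎

### 3.3. Counting

For $\dim\phi=2n$, let $\Pi_\phi^\theta$ be the set of $\pi\in\Pi_\phi$ that have a partner on $W_{2n}$. Denote that partner by $\theta(\pi)$.

**Lemma 4.** *The map $\theta:\Pi^\theta_\phi\to\Pi_{\phi+1}$ is bijective. If $1\not\subset\phi$, then $\Pi_\phi=\Pi_\phi^\theta$. If $1\subset\phi$, then $\Pi_\phi=\Pi_\phi^\theta\sqcup(\Pi_\phi^\theta\otimes\det)$.*

*Proof.* Write $\phi=\phi_*+m$ with $1\not\subset\phi_*$, and put $N=|S_{\phi_*}|$. For $j\ge0$, let $b_j$ be the number of pairs of partners in $\Pi_{\phi_*+j}\times\Pi_{\phi_*+j+1}$. Put $b_{-1}=0$.

Given such a pair $(x,y)$, persistence gives a partner $x'$ of $y$ on the next space in the Witt tower of $x$. By (T3) and Lemma 2, $x'\in\Pi_{\phi_*+j+2}$. The map $(x,y)\mapsto(y,x')$ is injective by (T1). Hence
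$$b_0\le b_1\le b_2\le\cdots.$$
By (T2), a symplectic representation has exactly two partners on the four adjacent orthogonal spaces. So whenever $\phi_*+j$ has odd dimension,
$$b_{j-1}+b_j=2|\Pi_{\phi_*+j}|=|S_{\phi_*+j}|=\begin{cases}N&\text{if }j=0,\\2N&\text{if }j>0.\end{cases}$$
These equations hold for all even $j$ or for all odd $j$. In both cases monotonicity forces $b_j=N$ for every $j\ge0$.

Thus $|\Pi_\phi^\theta|=b_m=N=|\Pi_{\phi+1}|$. By (T2), no representation of $\mathrm{Sp}(W_{2n})$ has partners on both $V_{2n}^+$ and $V_{2n}^-$. So $\theta$ is injective, hence bijective.

Exactly $b_{m-1}$ members of $\Pi_\phi$ have a partner on $W_{2n-2}$, and they all lie in $\Pi_\phi^\theta$. If $m=0$ there are none. If $m>0$ they are all of $\Pi_\phi^\theta$. The last statement of (T2) finishes the proof. ∎

## 4. Theta lifts and intertwining operators

Let $\Omega$ and $\Omega_0$ be the Weil representations of $H\times G$ and $H_0\times G_0$ for the character $\bar\psi$. For unitary irreducible $\pi$ and $\sigma$, complex conjugation and $\pi^\vee\cong\pi$ identify $\operatorname{Hom}(\omega_\psi,\pi\otimes\sigma)$ with
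$$\operatorname{Hom}_{H\times G}(\Omega\otimes\sigma,\pi),$$
where $G$ acts trivially on $\pi$. So the latter space detects partners and has dimension at most one.

Let $\gamma_V$ be the Weil index of $\bar\psi(\frac12\langle x,x\rangle)$ on $V$. It depends only on the Witt class of $V$. For $V=V_{2n}^\delta$ we have $\gamma_V=\delta\gamma_+$, where $\gamma_+^2=\chi(-1)$. For an orthogonal discrete series $\tau$ of $\mathrm{GL}_k(F)$, put
$$\nu(\tau)=\omega_\tau(c)(\lambda\gamma_+)^{-k}\in\{\pm1\}.$$
We will use only that this sign is independent of $V_0$ and of the representations of $H_0$ and $G_0$.

**Proposition 5.** *Let $\pi_0$ and $\sigma_0$ be tempered partners on $V_0$ and $W_0$, and let $\tau$ be a discrete series of $\mathrm{GL}_k(F)$. There is a non-zero $H\times G$-map*
$$T:\Omega\otimes(\tau\chi\rtimes\sigma_0)\longrightarrow\tau\rtimes\pi_0$$
*with the following properties.*

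(a) *If $\tau\neq1$, then $T$ is surjective.*

(b) *If $\tau$ is orthogonal, then $R_c(\tau,\pi_0)\,T=\nu(\tau)\,T\,(1\otimes R'(\tau\chi,\sigma_0))$.*

The proof occupies this section. The symbol $\doteq$ means equality up to a positive constant independent of $s$ and of the vectors involved.

### 4.1. Two maps from $\Omega$ to $\Omega_0$

Regard tuples of vectors as rows, and write $(x,y)$ for the matrix $(\langle x_i,y_j\rangle)$. Extend $w_i,w_i^*$ to a symplectic basis of $W$. Put
$$\mathbf m(D)=\begin{pmatrix}D&\\&{}^tD^{-1}\end{pmatrix},\qquad \mathbf n(B)=\begin{pmatrix}1&B\\&1\end{pmatrix}.$$
The Schrödinger model of $\Omega$ on $\mathcal S(V^n)$ is given by [K2]:
$$hf(x)=f(h^{-1}x),\qquad \mathbf m(D)f(x)=\chi(D)|D|^nf(xD),\qquad \mathbf n(B)f(x)=\bar\psi\big(\tfrac12\operatorname{tr}B(x,x)\big)f(x).$$
The element $w_i\mapsto-w_i^*$, $w_i^*\mapsto w_i$ acts by $\gamma_V$ times the Fourier transform in $x_i$, with kernel $\bar\psi(\langle x_i,y_i\rangle)$ and self-dual measure.

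Write $V^n=V^k\times V^{n_0}$. The elements of $U_Q$ are uniquely the products $\mathbf n(B)\mathbf m(D_b)$, where
$$B=\begin{pmatrix}B_1&B_2\\{}^tB_2&0\end{pmatrix},\quad B_1={}^tB_1,\qquad D_b=\begin{pmatrix}1_k&b\\0&1_{n_0}\end{pmatrix}.$$
A Haar measure is $dB\,db$.

Put $e=(v_1,\dots,v_k)$ and $e'=w_Pe$, so that $(e,e')=-1_k$. For $x\in M_k(F)$, define $p_x,q_x:\Omega\to\Omega_0=\mathcal S(V_0^{n_0})$ by
$$p_x(f)(z)=\int_{M_{k\times n_0}}f(ex,\,z+eb)\,db,\qquad q_x(f)=\int_{M_k}p_y(f)\,\bar\psi(\operatorname{tr}yx)\,dy .$$
Both are locally constant and compactly supported in $x$.

The formulas above show that $p_x$ is $U_P\times U_Q$-invariant and $H_0$-equivariant. It is also $G_0$-equivariant, as we check on generators.

- For unipotent elements, use $(z+eb,z+eb)=(z,z)$.
- For Levi elements, change the variable $b$.
- For the Fourier transform in the last $n_0$ variables, use $X^\perp=X+V_0$ and $\gamma_V=\gamma_{V_0}$. Both composites give $\gamma_V^{n_0}\int_{(X+V_0)^{n_0}}f(ex,y)\,\bar\psi(\operatorname{tr}(z,y))\,dy$.

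The map $q_x$ inherits these properties. Changes of variables give
$$\begin{aligned}p_x(m_P(a)f)&=|a|^{n_0}p_{a^{-1}x}(f),&\quad p_x(m_Q(a)f)&=\chi(a)|a|^np_{xa}(f),\\ q_x(m_P(a)f)&=|a|^{n}q_{xa}(f),&\quad q_x(m_Q(a)f)&=\chi(a)|a|^{n_0}q_{a^{-1}x}(f).\end{aligned}\tag{4.1}$$
Put $p=p_1$ and $q=q_1$. Both transform under $m_P(a)m_Q(a)$ by the character $\chi(a)|a|^{\rho_P+\rho_Q}$.

**Lemma 6.** *For $f\in\Omega$, the following integrands are compactly supported, and*
$$\int_{U_Q}q(w_Q^{-1}uf)\,du\ \doteq\ \gamma_V^k\int_{U_P}p(w_P^{-1}uf)\,du .$$

*Proof.* We have $p(hf)=0$ unless $h^{-1}e$ lies in a bounded set. Next write $g=u\,m_Q(a)g_0g_1$, with $u\in U_Q$, $g_0\in G_0$ and $g_1\in K=\mathrm{Sp}_{2n}(\mathcal O_F)$. By (4.1), $q(gf)=0$ unless $a^{-1}$ is bounded in $M_k(F)$, that is, unless $g^{-1}(w_1,\dots,w_k)$ is bounded. For $h=w_P^{-1}u$ and $g=w_Q^{-1}u$, these two tuples are $u^{-1}e'$ and $u^{-1}(w_1^*,\dots,w_k^*)$. Each is bounded only if $u$ is. This proves the claim on supports, so we may evaluate both integrals at a point $z\in V_0^{n_0}$.

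By definition,
$$q(w_Q^{-1}f)(z)=\gamma_V^k\int_{M_k}\int_{M_{k\times n_0}}\int_{V^k} f(y,z+eb)\,\bar\psi\big(\operatorname{tr}{}^tx((e,y)+1)\big)\,dy\,db\,dx .$$
Fourier inversion in $x$ imposes $(e,y)=-1$. This means $y=e'+y_0+ea$ with $y_0\in V_0^k$ and $a\in M_k(F)$. Hence
$$q(w_Q^{-1}f)(z)\doteq\gamma_V^k\int f(e'+y_0+ea,\ z+eb)\,dy_0\,da\,db .$$
Replacing $f$ by $\mathbf n(B)f$ multiplies this integrand by
$$\bar\psi\Big(\tfrac12\operatorname{tr}B_1\big((y_0,y_0)-a-{}^ta\big)+\operatorname{tr}{}^tB_2\big((y_0,z)-b\big)\Big).$$
So Fourier inversion in $B$ imposes
$$a+{}^ta=(y_0,y_0),\qquad b=(y_0,z).$$
The points $(e'+y_0+ea,z+eb)$ satisfying these equations are exactly the points $(ue',uz)$ with $u\in U_P$. The remaining variables $(y_0,a-{}^ta)$ are the usual coordinates on $U_P$, in which Haar measure is additive. Therefore
$$\int q(w_Q^{-1}\mathbf n(B)f)(z)\,dB\doteq\gamma_V^k\int_{U_P}f(ue',uz)\,du .$$
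Finally replace $f$ by $\mathbf m(D_b)f$ and integrate over $b$. The right side becomes
$$\gamma_V^k\int_{U_P}\int f\big(ue',u(z+e'b)\big)\,db\,du=\gamma_V^k\int_{U_P}p(w_P^{-1}u^{-1}f)(z)\,du. \qquad ∎$$

### 4.2. Construction of $T$

Fix a non-zero $H_0\times G_0$-map $t:\Omega_0\otimes\sigma_0\to\pi_0$, and extend it by the identity on the space of $\tau$. For $f\in\Omega$ and $\Phi\in(\tau\chi)_s\rtimes\sigma_0$, put
$$T_s(f,\Phi)(h)=\int_{U_QG_0\backslash G}t\big(p(hgf),\Phi(g)\big)\,dg .$$
Define $T'_s$ in the same way with $q$ in place of $p$. By §4.1, both are $H\times G$-maps to $\tau_s\rtimes\pi_0$ wherever they converge. The Iwasawa decomposition and (4.1) give
$$\begin{aligned}T_s(f,\Phi)(h)&=\int_K\int_{\mathrm{GL}_k}|a|^{s+\frac{k-1}2}\,\tau(a)\,t\big(p_a(hgf),\Phi(g)\big)\,d^\times a\,dg,\\ T'_s(f,\Phi)(h)&=\int_K\int_{\mathrm{GL}_k}|a|^{1-s+\frac{k-1}2}\,\tau(a^{-1})\,t\big(q_a(hgf),\Phi(g)\big)\,d^\times a\,dg .\end{aligned}\tag{4.2}$$
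These are finite sums of Godement–Jacquet integrals. The first converges for $\operatorname{Re}s\gg0$ and the second for $\operatorname{Re}s\ll0$. By [GJ, Theorem 3.3], $T_s/L(s,\tau)$ is entire and
$$T'_s\doteq\gamma(s,\tau,\bar\psi)\,T_s. \tag{4.3}$$
Define $T$ to be the value of $T_s/L(s,\tau)$ at $s=0$.

### 4.3. Non-vanishing and surjectivity

Let $f\in\Omega$, $v\in\tau$ and $v'\in\sigma_0$. Take a small compact open subgroup $K'\subset K$ fixing $f$. Let $\Phi$ be $K'$-invariant and supported on $QK'$, with $\Phi(1)=v\otimes v'$. By (4.2), $T_s(f,\Phi)$ is a positive multiple of
$$h\longmapsto\int_{\mathrm{GL}_k}|a|^{s+\frac{k-1}2}\,\tau(a)v\otimes t\big(p_a(hf),v'\big)\,d^\times a. \tag{4.4}$$
If $\tau=1$, then $T(f,\Phi)(1)$ is a positive multiple of $v\otimes t(p_0(f),v')$. Since $p_0$ is surjective, $T\ne0$.

Suppose $\tau\ne1$, so that $L(0,\tau)$ is finite and non-zero. Given $f_0\in\Omega_0$, choose $f_2\in\mathcal S(V^{n_0})$ with $\int f_2(z+eb)\,db=f_0(z)$. Let $K''\subset H$ be any compact open subgroup that fixes $f_2$ and such that $K''\cap P$ fixes $v$. By Witt's theorem, $K''e$ is open in the cone $\{y\in V^k:(y,y)=0\}$. Choose $f_1\in\mathcal S(V^k)$ whose restriction to this cone is the characteristic function of $K''e$.

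For $f=f_1\otimes f_2$, the integral (4.4) runs over a compact set. It defines a $K''$-invariant function supported on $PK''$, whose value at $1$ is a positive multiple of $v\otimes t(f_0,v')$. These values span $\tau\otimes\pi_0$, and $K''$ can be arbitrarily small.

Hence any vector of $\tau^\vee\rtimes\pi_0^\vee$ that annihilates the image of $T$ vanishes at $1$. The image is $H$-stable, so that vector is zero. This proves (a).

### 4.4. The intertwining identity

For $\operatorname{Re}s\gg0$, Lemma 6 gives
$$\begin{aligned}\gamma_V^k\,M(w_P,s)T_s(f,\Phi)(h)&\doteq\int_{U_QG_0\backslash G}\int_{U_Q}t\big(q(w_Q^{-1}ughf),\Phi(g)\big)\,du\,dg\\&=\int_{G_0\backslash G}t\big(q(ghf),\Phi(w_Qg)\big)\,dg\\&=\int_{U_QG_0\backslash G}t\big(q(ghf),M(w_Q^{-1},s)\Phi(g)\big)\,dg .\end{aligned}\tag{4.5}$$
The substitution $g\mapsto w_Qg$ is allowed because $w_Q$ centralizes $G_0$.

We justify the changes in the order of integration. For $f_0\in\Omega_0$, the map $t(f_0,\cdot)$ factors through the projection onto the vectors of $\sigma_0$ fixed by a compact open subgroup. So it has a finite operator norm $\|f_0\|$. This seminorm is $H_0\times G_0$-invariant, since $\pi_0$ and $\sigma_0$ are unitary. Replace each integrand $t(f_0,v)$ by its majorant $\|f_0\|\,\|v\|$.

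By the computation (4.2), the majorant of $T_s(f,\Phi)$ converges to a smooth vector of $|\det|^{\operatorname{Re}s}\rtimes1$, whose intertwining integral converges. This justifies the first line. The intertwining integral of $\|\Phi\|$ converges to a vector of $|\det|^{-\operatorname{Re}s}\rtimes1$. Its integral against $\|q(ghf)\|$ converges by the second formula in (4.2). This justifies the other two lines.

Now let $\tau$ be orthogonal. The operator $A=A_\tau\tau(J)^{-1}$ intertwines $\tau({}^ta^{-1})$ with $\tau(a)$. Apply it to (4.5). The last line becomes $T'_{-s}(f,AM(w_Q^{-1},s)\Phi)$, so (4.3) gives
$$A\,M(w_P,s)\,T_s\doteq\gamma_V^{-k}\,\gamma(-s,\tau,\bar\psi)\;T_{-s}\big(1\otimes A\,M(w_Q^{-1},s)\big). \tag{4.6}$$

It remains to insert the normalizations. On $\Omega_0$, the element $-1_{W_0}$ acts as $\chi(-1)^{n_0}$ times $-1_{V_0}$. Hence $\sigma_0(-1)=\chi(-1)^{n_0}\pi_0(-1)$ as scalars. Also $w_Q=w_Q^{-1}m_Q(-1)$ and $\det(-J)=1$. Put $\phi_0=\mathcal L(\pi_0)$ and $\zeta=\pi_0(-1)^k\omega_\tau(-1)^{n_0}$. Since $\sigma_0\in\Pi_{\phi_0+1}$, the definitions in §2.2 become
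$$R_c(\tau,\pi_0)=\zeta\,\omega_\tau(c)\Big(\frac\delta\lambda\Big)^k\frac{A\,M(w_P,s)}{r(s,\tau,\phi_0)}\bigg|_{s=0},$$
$$R'(\tau\chi,\sigma_0)=\zeta\,\omega_\tau(-1)\,\frac{A\,M(w_Q^{-1},s)}{r(s,\tau)\,r(s,\tau,\phi_0)}\bigg|_{s=0}.$$
Divide (4.6) by $L(s,\tau)\,r(s,\tau,\phi_0)$, and note that
$$\gamma(-s,\tau,\bar\psi)\,r(s,\tau)\,\frac{L(-s,\tau)}{L(s,\tau)}=\frac{\varepsilon(-s,\tau,\bar\psi)}{\varepsilon(s,\tau,\psi)}$$
equals $\omega_\tau(-1)$ at $s=0$. Since $\gamma_V=\delta\gamma_+$, we obtain
$$R_c(\tau,\pi_0)\,T\doteq\nu(\tau)\,T\,(1\otimes R'(\tau\chi,\sigma_0)).$$
The positive constant is $1$, because $T\ne0$, $R_c$ is unitary and $R'^2=1$. This proves Proposition 5. ∎

## 5. Proof of Theorem 1

**Step 1: induced representations.** Let $\pi_0\in\Pi_{\phi_0}$, let $\tau$ be a discrete series, and put
$$\phi=\tau+\phi_0+\tau^\vee,\qquad \ell=[S_\phi:S_{\phi_0}]\in\{1,2\}.$$
We claim that *$\tau\rtimes\pi_0$ is a direct sum of $\ell$ distinct members of $\Pi_\phi$.*

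Call $(\tau,\pi_0)$ *good* if $\tau\ne1$ and $\pi_0\in\Pi^\theta_{\phi_0}$. Every pair has a good twist $(\tau\xi,\pi_0\beta)$. Indeed, first choose $\xi$ with $\tau\xi\neq1$, and then choose the power of $\det$ by (T2). By (3.3) and Lemma 2, it suffices to prove the claim for a good pair.

Put $\sigma_0=\theta(\pi_0)$. Since $\tau\neq1$, we have $[S_{\phi+1}:S_{\phi_0+1}]=\ell$. By (A), $\tau\chi\rtimes\sigma_0$ is a sum of $\ell$ distinct representations $\sigma_i\in\Pi_{\phi+1}$. By Proposition 5(a), the subrepresentations
$$\pi_i=T(\Omega\otimes\sigma_i)$$
span the semisimple representation $\tau\rtimes\pi_0$. By (T1), each $\pi_i$ is either zero or irreducible with $\theta(\pi_i)=\sigma_i$. The non-zero ones are therefore distinct, and they lie in $\Pi_\phi$ by Lemma 2. This settles the case $\ell=1$.

If $\ell=2$, then $\tau$ is orthogonal and does not occur in $\phi_0$. So $r(0,\tau,\phi_0)$ is finite and non-zero. By (3.1), $R_c(\tau,\pi_0)$ sends a function vanishing at $1$ to a function that does not. Hence it is not a scalar, $\tau\rtimes\pi_0$ is reducible, and both $\pi_i$ are non-zero.

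**Step 2: the bijection.** Let $\pi\in\Pi_\phi$, and let $\tau\subset\phi$ be irreducible and orthogonal. By Step 1, $\tau\rtimes\pi$ is irreducible, so $R_{c'}(\tau,\pi)$ is a scalar. Define
$$\mathcal J_{c'}(\pi)(a_\tau)=R_{c'}(\tau,\pi), \tag{5.1}$$
and write $\eta_\pi=\mathcal J_c(\pi)$. Then (3.5) gives (4), as well as
$$\eta_{\pi\beta}(a_{\tau\xi})=\beta_k\,\eta_\pi(a_\tau),\qquad k=\dim\tau. \tag{5.2}$$
With Lemma 2, this gives (8). For $\pi\in\Pi_\phi^\theta$, apply Proposition 5(b) to the partners $\pi,\theta(\pi)$. Since $T\neq0$, (A) gives
$$\eta_\pi(a_\tau)=\nu(\tau)\,\eta_{\theta(\pi)}(a_\tau). \tag{5.3}$$
One of $\pi$ and $\pi\otimes\det$ always lies in $\Pi_\phi^\theta$. So all the scalars (5.1) are signs, and they define characters of $S_\phi$.

We prove (2). By (4), we may take $c'=c$. By Lemma 4 and (A), $\pi\mapsto\eta_{\theta(\pi)}$ identifies $\Pi_\phi^\theta$ with the characters of $S_{\phi+1}$ trivial on $z_{\phi+1}=z_\phi+a_1$.

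- If $1\not\subset\phi$, these characters restrict bijectively to $\widehat{S_\phi}$, and $\Pi_\phi=\Pi_\phi^\theta$. So (5.3) gives (2).
- If $1\subset\phi$, then $S_{\phi+1}=S_\phi$. By (5.3), $\Pi_\phi^\theta$ maps bijectively onto the characters with one prescribed value at $z_\phi+a_1$. Since $\kappa(z_\phi+a_1)=-1$, property (8) shows that $\Pi_\phi^\theta\otimes\det$ maps bijectively onto the others. Lemma 4 now gives (2).

Property (1) follows from (2), and (7) follows from (2) and (8).

**Step 3: the intertwining relation.** By (3.5), we may take $c'=c$. By Step 1 and (2), it suffices to show that each constituent $\pi$ of $\tau\rtimes\pi_0$ satisfies
$$\eta_\pi|_{S_{\phi_0}}=\eta_{\pi_0},\qquad R_c(\tau,\pi_0)|_\pi=\eta_\pi(a_\tau)\quad\text{if $\tau$ is orthogonal}.$$
By (3.5) and (5.2), both assertions are invariant under twisting, because the signs $\beta_k$ do not depend on the space. So we may assume that the pair is good and that $\pi=T(\Omega\otimes\sigma)$ with $\sigma=\theta(\pi)\subset\tau\chi\rtimes\sigma_0$.

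By (A), $\eta_\sigma$ extends $\eta_{\sigma_0}$. Applying (5.3) to $\pi$ and $\pi_0$ gives the first assertion. By Proposition 5(b) and (A), $R_c(\tau,\pi_0)$ acts on $\pi$ by $\nu(\tau)\eta_\sigma(a_\tau)$. This is $\eta_\pi(a_\tau)$ by (5.3), which proves (9).

**Step 4: discrete series.** A tempered representation is not a discrete series exactly when it is a constituent of some $\tau\rtimes\pi_0$ as in Step 1. By (2) and (9), these constituents are exactly the members of the packets $\Pi_{\tau+\phi_0+\tau^\vee}$. The parameters of this form are exactly the tempered parameters that are not discrete.

**Step 5: non-tempered representations.** Every parameter has a unique decomposition $\rho+\phi_0+\rho^\vee$ as in (10). By the Langlands classification, we may take (10) as the definition of $\mathcal L$ and $\mathcal J_{c'}$ in general. With Step 4, this gives (5).

Properties (1), (2), (4), (7) and (8) pass from $\phi_0$ to $\phi$, since $S_\phi=S_{\phi_0}$ and Langlands quotients commute with twisting by $\det$. Properties (11) and (12) follow from Lemma 2 by multiplicativity.

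**Step 6: uniqueness and comparison with Arthur.** Consider any correspondence satisfying (5), (9), (10) and (12). By (3.4), it assigns our parameter to each tempered $\pi$. Property (9), applied to $\tau\rtimes\pi$ with $\tau\subset\mathcal L(\pi)$, forces (5.1). Property (10) determines the rest. This proves uniqueness. In particular, our maps are those of [CZ].

This argument stays within one Witt tower. On the spaces associated to $(d,c')$ we have $\delta\chi(c'/c)=1$, so $R_{c'}$ is the operator in (B). Hence $\mathcal L=\mathcal L^A$ and $\mathcal J_{c'}=\mathcal J^A_{c'}$ on these spaces. Property (3) concerns only these spaces, so it follows from (B).

Taking $c'=c$, we see that the members of $\Pi_\phi$ on $V_{2n}^+$ correspond exactly to the characters trivial on $z_\phi$. By (2), the members on $V_{2n}^-$ correspond to the other characters. This is (6) for $c'=c$. The general case follows from (4), because $\vartheta_x(z_\phi)=\det(\phi\chi)(x)=\chi(x)$.

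**Step 7: independence of $\psi$.** Replace $\psi$ by $\psi(x\,\cdot)$. This only rescales Haar measures, so $\mathcal L$ is unchanged by (3.4). Since $R_{c'}$ is unitary, we may ignore positive factors in its definition. The other changes are as follows.

- Each of $\lambda^k$ and $\varepsilon(0,\tau\otimes\phi_0,\psi)$ is multiplied by $\chi(x)^k$.
- Each of $\varepsilon(0,\wedge^2\tau,\psi)$ and $A_\tau$ is multiplied by $\omega_\tau(x)^{k-1}$. For $A_\tau$, note that the Whittaker functional is translated by $a=\operatorname{diag}(x^{k-1},\dots,x,1)$, and that $J^{-1}\,{}^ta^{-1}J=x^{1-k}a$.

These signs cancel in pairs, so (5.1) is unchanged. This completes the proof of Theorem 1. ∎

## References

[Ar] J. Arthur, *The endoscopic classification of representations: orthogonal and symplectic groups*, AMS Colloq. Publ. 61, 2013.

[At1] H. Atobe, *The local theta correspondence and the local Gan–Gross–Prasad conjecture for the symplectic-metaplectic case*, Math. Ann. 371 (2018).

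[At2] H. Atobe, *On the uniqueness of generic representations in an L-packet*, Int. Math. Res. Not. (2017).

[AG] H. Atobe, W. T. Gan, *On the local Langlands correspondence and Arthur conjecture for even orthogonal groups*, Represent. Theory 21 (2017).

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-packets of classical groups*, arXiv:2410.13504.

[BJ] D. Ban, C. Jantzen, *The Langlands classification for non-connected p-adic groups*, Israel J. Math. 126 (2001).

[CZ] R. Chen, J. Zou, *Local Langlands correspondence for even orthogonal groups via theta lifts*, Selecta Math. 27 (2021); arXiv:2008.02632.

[GI1] W. T. Gan, A. Ichino, *Formal degrees and local theta correspondence*, Invent. Math. 195 (2014).

[GI2] W. T. Gan, A. Ichino, *The Gross–Prasad conjecture and local theta correspondence*, Invent. Math. 206 (2016).

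[GJ] R. Godement, H. Jacquet, *Zeta functions of simple algebras*, Lecture Notes in Math. 260, 1972.

[GS] W. T. Gan, G. Savin, *Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence*, Compos. Math. 148 (2012).

[GT] W. T. Gan, S. Takeda, *A proof of the Howe duality conjecture*, J. Amer. Math. Soc. 29 (2016).

[HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.

[K1] S. Kudla, *On the local theta-correspondence*, Invent. Math. 83 (1986).

[K2] S. Kudla, *Splitting metaplectic covers of dual reductive pairs*, Israel J. Math. 87 (1994).

[LR] E. Lapid, S. Rallis, *On the local factors of representations of classical groups*, in Automorphic representations, L-functions and applications, de Gruyter, 2005.

[M] C. Mœglin, *Multiplicité 1 dans les paquets d'Arthur aux places p-adiques*, Clay Math. Proc. 13, 2011.

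[MR] C. Mœglin, D. Renard, *Sur les paquets d'Arthur des groupes classiques et unitaires non quasi-déployés*, Lecture Notes in Math. 2221, 2018.

[MVW] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291, 1987.

[P] H. Peng, *The endoscopic character identity for even special orthogonal groups*, arXiv:2506.17907.

[SZ] B. Sun, C.-B. Zhu, *Conservation relations for local theta correspondence*, J. Amer. Math. Soc. 28 (2015).

[W1] J.-L. Waldspurger, *Démonstration d'une conjecture de dualité de Howe dans le cas p-adique, p ≠ 2*, Israel Math. Conf. Proc. 2, 1990.

[W2] J.-L. Waldspurger, *La formule de Plancherel pour les groupes p-adiques (d'après Harish-Chandra)*, J. Inst. Math. Jussieu 2 (2003).
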